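\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\title{Mutation invariance of Khovanov homology over $\mathbb{Z}/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cob}{\mathcal{C}ob}
\newcommand{\Khr}{\widetilde{\operatorname{Kh}}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\begin{abstract}
We show that component-preserving mutations of links do not change Khovanov homology or Lee homology with coefficients in $\Z/4$. We also show that, over the integers, an arbitrary mutation preserves the universal Khovanov complex up to multiplication by the discriminant $h^2+4t$.
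\end{abstract}
\maketitle

\section{Introduction}

Khovanov homology \cite{Kh} and its deformations due to Lee \cite{Lee} and Bar-Natan \cite{BN} are specializations of a single formal bracket $Kh(L)$, defined over the ring $\Lambda:=\Z[h,t]$ and based on the Frobenius algebra $A:=\Lambda[X]/(X^2-hX-t)$; see \cite{KhF}. Wehrli \cite{We03} found mutant links with different Khovanov homology, using a mutation that does not preserve components. Completing a strategy of Bar-Natan \cite{BNmut}, he then proved that component-preserving mutations leave the bracket over $\F[t]=\Lambda/(2,h)$ unchanged \cite{We10}.

There are now several proofs of mutation invariance modulo $2$ \cite{Bl,LC,Sa}, and Bloom's proof \cite{Bl} also covers odd Khovanov homology. Kotelskiy, Watson and Zibrowius proved invariance of Bar-Natan homology over $\F$ and of Rasmussen's invariant over every field \cite{KWZ1}. Recently they proved that \emph{reduced} Khovanov homology over every field is invariant under component-preserving mutation \cite{KWZ3}. For the unreduced even theory, all these isomorphisms of homology groups require $2=0$. We remove this restriction to first order. Put
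$$
\Lambda_4:=\Lambda/(4,2h).
$$

\begin{theorem}\label{thm:main}
Links that are related by a component-preserving mutation have graded homotopy equivalent brackets over $\Lambda_4$. In particular, they have the same Khovanov homology and the same Lee homology with coefficients in $\Z/4$.
\end{theorem}

Wehrli's theorem is the reduction of Theorem~\ref{thm:main} modulo $(2,h)$. The quotient $(\Z/4)[t]$ retains information that is lost there. For example, with $h=0$ the complex of the trefoil has a summand $A\xrightarrow{2X}A$. This differential accounts both for the torsion in Khovanov homology and for Lee's differential, and it vanishes modulo $2$ but not modulo $4$. Over $\Z/4$, the assumption that components are preserved cannot be dropped (Remark~\ref{rem:example}).

Our second theorem makes no assumption on the coefficients or on the mutation. In exchange, its conclusion holds only up to one factor of the discriminant $\Delta:=h^2+4t$.

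\begin{theorem}\label{thm:integral}
Let $L$ and $L'$ be related by an arbitrary mutation. Over $\Lambda$ there are chain maps $f\colon Kh(L)\to Kh(L')$ and $g\colon Kh(L')\to Kh(L)$, of homological degree $0$ and quantum degree $-2$, with
$$
g\circ f\simeq\Delta\cdot\id\qquad\text{and}\qquad f\circ g\simeq\Delta\cdot\id .
$$
\end{theorem}

The two theorems have the following consequences.

\begin{corollary}\label{cor:torsion}
Let $L$ and $L'$ be related by a component-preserving mutation. In every bidegree, their integral Khovanov homology groups have the same number of summands $\Z/2$ in their primary decompositions. If neither homology contains an element of order $4$, then $L$ and $L'$ have the same rational Khovanov homology.
\end{corollary}

\begin{corollary}\label{cor:LS}
The refinements $r_\pm^{\Sq^1}$ and $s_\pm^{\Sq^1}$ of Rasmussen's invariant, defined by Lipshitz and Sarkar \cite{LS}, agree on mutant knots.
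\end{corollary}

\begin{corollary}\label{cor:order}
Let $k$ be a field of characteristic different from $2$. Let $u_k(L)$ be the least $n\geq0$ such that $t^n$ annihilates the torsion in the homology of $L$ over $k[t]$, where $h=0$. An arbitrary mutation changes $u_k$ by at most $1$.
\end{corollary}

We do not decide whether the unreduced rational Khovanov homology of knots is invariant under mutation in general. Nor do we prove that the ideal $(4,2h)$ in Theorem~\ref{thm:main} is as small as possible.

Both proofs start from an observation of \cite{KWZ1}, which goes back to \cite{BNmut}: a rotation of a four-ended tangle only changes certain signs in its complex. Modulo $4$, this change of signs is described by a derivation. We show that the derivation acts null-homotopically modulo $(2,h)$, and a null-homotopy $\varphi$ yields an isomorphism $1+2\varphi$. An isomorphism of this shape, built from a derivation and from dot migration, is the main device of \cite{We10}. Our derivation is a different one, and our null-homotopy comes from a parity property of immersed curves. Its proof uses the classification of these curves in \cite{KWZ2,KWZ3}.

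In Section~\ref{s:mutation} we reduce both theorems to statements about a single tangle. Section~\ref{s:bracket} recalls the bracket and the results on immersed curves that we need. In Section~\ref{s:tools} we construct $\varphi$. The theorems are proved in Section~\ref{s:proof} and the corollaries in Section~\ref{s:cor}.

\section{Conway mutation}\label{s:mutation}

We follow the notation of \cite{We10}. Let $a,b,c,d$ be the points $\exp(i\pi n/4)$, $n=1,3,5,7$, on the boundary of the unit disk. By a \emph{tangle} $T$ we mean a tangle diagram in this disk with endpoints $a,b,c,d$. Closed components are allowed. Let $R_x,R_y,R_z$ be the rotations by $180^\circ$ about the coordinate axes. They permute the endpoints by
$$
R_x=(a\,d)(b\,c),\qquad R_y=(a\,b)(c\,d),\qquad R_z=(a\,c)(b\,d).
$$
If $T$ is oriented and $R$ is one of these rotations, we orient $R(T)$ so that it agrees with $T$ at the boundary, reversing all of its components if necessary. Then $T$ and $R(T)$ have the same numbers of positive and of negative crossings.

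\begin{definition}
Let $T'$ be a diagram outside the disk with the same endpoints as $T$. The links $T\cup T'$ and $R(T)\cup T'$ are related by a \emph{mutation}. It is \emph{component-preserving} if, for all arcs $\alpha$ of $T$ and $\alpha'$ of $T'$, the union $\alpha\cup\alpha'$ is a component of the first link exactly when $R(\alpha)\cup\alpha'$ is a component of the second.
\end{definition}

Write $e(T)\in\{b,c,d\}$ for the other end of the arc of $T$ that starts at $a$. Let $R_T$ be the rotation with $R_T(a)=e(T)$. It is the only one of the three that preserves the pair of endpoints of each arc. Define $R_{T'}$ in the same way.

\begin{lemma}\label{lem:reduction}
Up to isotopy and reversal of the orientation of the whole link, every component-preserving mutation is a composition of at most two mutations of the form $T\cup T'\leadsto R_T(T)\cup T'$.
\end{lemma}

\begin{proof}
Consider a component-preserving mutation of $T\cup T'$ by $R$. If $R_T=R_{T'}$, the four arcs form two components, and the definition forces $R=R_T$. Otherwise $R$ is one of $R_T$, $R_{T'}$ and $R_TR_{T'}$. Rotating the entire link identifies $R_{T'}(T)\cup T'$ with $T\cup R_{T'}(T')$, up to overall reversal. An isotopy of $S^3$ interchanges the inside and the outside of the Conway sphere, so this mutation also has the required form. Finally, mutation does not change the way in which either tangle connects the endpoints, so the case $R=R_TR_{T'}$ follows from the other two.
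\end{proof}

The bracket is an isotopy invariant, it is unchanged when all orientations are reversed, and it is compatible with gluing of diagrams \cite[Sections 4 and 5]{BN}. Theorems~\ref{thm:main} and~\ref{thm:integral} therefore follow from the next two propositions.

\begin{proposition}\label{prop:main}
For every tangle $T$, the brackets $Kh(T)$ and $Kh(R_T(T))$ are graded homotopy equivalent over $\Lambda_4$.
\end{proposition}

\begin{proposition}\label{prop:integral}
For every tangle $T$ and every $R\in\{R_x,R_y,R_z\}$, there are chain maps over $\Lambda$ in both directions between $Kh(T)$ and $Kh(R(T))$, of homological degree $0$ and quantum degree $-2$, whose two compositions are homotopic to multiplication by $\Delta$.
\end{proposition}

Neither statement involves the outer diagram. In particular, they also apply to mutations inside tangles with any number of endpoints.

\section{The formal Khovanov bracket}\label{s:bracket}

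\subsection{Dotted cobordisms}
Let $\Cob$ be the category of crossingless diagrams and $\Lambda$-linear combinations of dotted cobordisms, subject to the following relations. An undotted sphere equals $0$, and a sphere with one dot equals $1$. A dot $X$ satisfies $X^2=hX+t$. A neck may be cut at the cost of a factor $X_1+X_2-h$, where $X_1$ and $X_2$ are dots on the two resulting disks. The quantum degrees of $X,h,t$ are $-2,-2,-4$. The bracket $Kh(T)$ is the cube of resolutions of \cite{BN}, regarded as a complex over $\Cob$. To work over a quotient of $\Lambda$ means to take the corresponding quotient of all morphism sets.

For an endpoint $p$, let $X_p$ denote a dot on the sheet containing $\{p\}\times[0,1]$. It commutes with all morphisms.

\subsection{The algebra $\B$}
We also use the pointed category $\Cob_*$ of \cite[Section 4]{KWZ1}, with distinguished end $a$ and in the conventions of \cite{KWZ3}. It is defined over $\Z[G]$. It has the same sphere relations, a dot satisfies $X^2=-GX$, the neck-cutting factor is $X_1+X_2+G$, and $X_a=0$. There is a functor
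$$
J\colon\Cob_*\longrightarrow\Cob
$$
that fixes undotted cobordisms, replaces every dot $X$ by $X-X_a$, and sends $G$ to $2X_a-h$. Indeed, in $\Cob$ one has
\begin{gather*}
(X-X_a)^2=-(2X_a-h)(X-X_a),\\
(X_1-X_a)+(X_2-X_a)+(2X_a-h)=X_1+X_2-h,
\end{gather*}
and the remaining relations are clear. We will need the identities
\begin{equation}\label{eq:JG}
J(G^2)=\Delta,\qquad J(2G)=4X_a-2h .
\end{equation}

Let $O_0:=[a,d]\cup[b,c]$ and $O_1:=[a,b]\cup[c,d]$. By \cite[Theorem 4.21]{KWZ1}, the endomorphism algebra $\B$ of $O_0\oplus O_1$ in $\Cob_*$ is the path algebra over $\Z$ on two saddles $O_0\rightleftarrows O_1$ and two loops $D_i\colon O_i\to O_i$, modulo all products of a loop and a saddle in either order. Here $D_i$ is a dot on the sheet not containing $a$. We write $S$ for either saddle and for their sum. The elements $D_0$, $D_1$ and $S^2$ are central, the product of any two different ones is zero, and
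$$
G=S^2-D_0-D_1 .
$$
After delooping, the cube of resolutions of $T$ over $\Cob_*$ becomes a finite graded complex $M(T)$ over $\B$. Since $J$ takes cubes of resolutions to cubes of resolutions,
\begin{equation}\label{eq:JM}
Kh(T)\simeq J(M(T)).
\end{equation}

\subsection{Rotations}
A rotation $R$ acts on $\Cob$ by the symmetry that it induces on the disk, and $Kh(R(T))=R(Kh(T))$. Let $\sigma_R$ be the automorphism of $\B$ that fixes the saddles and satisfies
$$
\sigma_{R_y}(D_0,D_1)=(-D_0,D_1),\qquad
\sigma_{R_x}(D_0,D_1)=(D_0,-D_1),\qquad
\sigma_{R_z}=\sigma_{R_x}\sigma_{R_y}.
$$
The following lemma is a form of \cite[Theorem 9.8]{KWZ1}.

\begin{lemma}\label{lem:signs}
$Kh(R(T))\simeq J(\sigma_R M(T))$.
\end{lemma}

\begin{proof}
On $O_0$ we have $J(D_0)=X_b-X_a=X_c-X_d$, and on $O_1$ we have $J(D_1)=X_d-X_a=X_c-X_b$. The rotations fix $O_0$, $O_1$ and the saddles, and permute the dots as they permute the endpoints. Hence $R\circ J=J\circ\sigma_R$ on $\B$. Now apply $R$ to \eqref{eq:JM}.
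\end{proof}

\subsection{Immersed curves}\label{ss:curves}
In this subsection the coefficients are $\F$. Let $\Sigma$ be the boundary sphere of the tangle ball, punctured at $a,b,c,d$. Two disjoint arcs $\alpha_0,\alpha_1$ with all their ends at $a$ cut $\Sigma$ into three faces. The arc $\alpha_0$ cuts off the face containing $b$, the arc $\alpha_1$ cuts off the face containing $d$, and the remaining face contains $c$.

As in \cite{KWZ1}, a graded immersed closed curve $\gamma\subset\Sigma$ in minimal position, with a local system $Y\in GL_m(\F)$, determines a complex over $\B\otimes\F$. Each point of $\gamma\cap\alpha_i$ contributes $m$ copies of $O_i$. Each segment of $\gamma$ between consecutive such points contributes an arrow. Its label is a power of $D_0$, a product of saddles, or a power of $D_1$, according to whether the segment lies in the face of $b$, $c$ or $d$, and the length of the label records how far the segment winds around the puncture. One arrow carries the matrix $Y$ and the others carry the identity matrix. The vertices and arrows thus form a single cycle, not necessarily a directed one.

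For $p\in\{b,c,d\}$, let $\ell_p(\gamma)\in\F$ be the intersection number modulo $2$ of $\gamma$ with an arc from $a$ to $p$. It does not depend on the arc, because $\gamma$ is a closed curve on a sphere. In terms of the labels around the cycle, $\ell_b$ is the total exponent of $D_0$, $\ell_d$ is the total exponent of $D_1$, and $\ell_c$ is the total number of factors $S\colon O_0\to O_1$.

Let $C(T)$ be the mapping cone of multiplication by $G$ on $M(T)\otimes\F$.

\begin{theorem}[Kotelskiy--Watson--Zibrowius]\label{thm:KWZ}
Let $T$ be a tangle.
\begin{enumerate}
\item The complex $C(T)$ is graded homotopy equivalent to the direct sum of the complexes of finitely many closed curves with local systems. These are the components of the multicurve $\Khr(T)$.
\item Let $\tau$ be a mapping class of $\Sigma$ fixing $a$, and let $\tau T$ be obtained by braiding the ends $b,c,d$ accordingly. Then $\Khr(\tau T)=\tau\Khr(T)$.
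\item For every component $\gamma$ of $\Khr(T)$ there is such a $\tau$ for which the cycle of $\tau\gamma$ has one of the following forms, for some $n\geq1$.
\begin{itemize}
\item[(r)] All vertices are $O_0$. The cycle consists of two directed paths of $n$ arrows with a common first vertex and a common last vertex. On each path the labels alternate between $D_0$ and $S^2$. One path begins with $D_0$ and the other with $S^2$.
\item[(s)] The cycle consists of two copies of the path
$$
O_1\xrightarrow{S}O_0\xrightarrow{D_0}O_0\xrightarrow{S^2}\cdots\xrightarrow{D_0}O_0\xrightarrow{S}O_1
$$
with $n$ arrows $D_0$, together with one arrow $D_1$ joining their first vertices and one joining their last vertices.
\end{itemize}
\end{enumerate}
\end{theorem}

Parts (1) and (2) are proved in \cite{KWZ1} (Theorems 1.5 and 1.13). Part (3) is the theorem that every component of $\Khr(T)$ is rational or special \cite{KWZ2,KWZ3}, written in terms of complexes. We will use no information about the local systems.

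\section{Operations involving dots}\label{s:tools}

Throughout this section the coefficients are $\F$.

\subsection{Dot migration}
Put $w_b:=D_0$, $w_c:=S^2$ and $w_d:=D_1$. The following lemma is the dot migration argument of \cite{BNmut,We10}.

\begin{lemma}\label{lem:migration}
Multiplication by $w_{e(T)}$ is null-homotopic on $M(T)\otimes\F$, and on the complex of every component of $\Khr(T)$.
\end{lemma}

\begin{proof}
Work in the cube of resolutions over $\Cob_*$. Let $X'$ and $X''$ be dots on two opposite edges at a crossing, and let $\xi$ be the reverse saddle at that crossing. It commutes with the saddles at all other crossings. Its compositions with the saddle at the given crossing are tubes, so neck-cutting gives
$$
d\xi+\xi d=X'+X''+G .
$$
Now follow the arc of $T$ from $a$ to $e:=e(T)$. If it passes $N$ times through a crossing, then $X_e\simeq X_a+NG=NG$.

A self-crossing contributes $2$ to $N$, and each closed component contributes an even number. The other arc contributes an odd number exactly when $e=c$. For $e=b$ or $e=d$ we therefore get $w_e=X_e\simeq0$. For $e=c$ we have $X_c=D_0+D_1$, so $w_c=X_c+G\simeq0$.

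Since $G$ is central, a null-homotopy of $w_e$ acts diagonally on $C(T)$. Since $w_e$ is central, being null-homotopic passes to homotopy equivalent complexes and to direct summands.
\end{proof}

\subsection{Winding parity}
The next lemma is closely related to the detection of connectivity by rational components of odd length in \cite{KWZ3}. We give a direct proof that allows arbitrary local systems.

\begin{lemma}\label{lem:parity}
Every component $\gamma$ of $\Khr(T)$ satisfies $\ell_{e(T)}(\gamma)=0$.
\end{lemma}

\begin{proof}
If $\tau$ fixes $a$, then $e(\tau T)=\tau(e(T))$ and $\ell_{\tau(p)}(\tau\gamma)=\ell_p(\gamma)$. By Theorem~\ref{thm:KWZ} we may therefore assume that $\gamma$ has the form (r) or (s).

In case (s) every label occurs an even number of times, so $\ell_b=\ell_c=\ell_d=0$. In case (r) we have $\ell_d=0$ and $\ell_b=\ell_c=n$ modulo $2$. It remains to exclude the case (r) with $n=2j+1$ and $e(T)\in\{b,c\}$.

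Extend scalars to an algebraic closure of $\F$. Let $V=V_0\oplus\dots\oplus V_n$ be the space of generators of the complex of $\gamma$, graded by position along the two paths. The differential has the form $D_0P+S^2Q$, where $P,Q\colon V_i\to V_{i+1}$ are linear maps. By Lemma~\ref{lem:migration}, either $D_0$ or $S^2$ is null-homotopic. Let $\eta\colon V_i\to V_{i-1}$ be the constant term of a null-homotopy. Comparing the coefficients of $D_0$ and $S^2$ gives
\begin{equation}\label{eq:eta}
(P\eta+\eta P,\;Q\eta+\eta Q)=(1,0)\quad\text{or}\quad(0,1).
\end{equation}

We may place the local system $Y$ on the last arrow of the path that begins with $S^2$. Choose $\lambda\neq0$ and $0\neq v\in V_0$ with $(1+\lambda Y)v=0$, and put $K:=P+\lambda Q$. One path has $j$ labels $S^2$ and the other has $j+1$. Hence
$$
K^nv=\lambda^j(1+\lambda Y)v=0 .
$$
On the other hand $K^{n-1}v\neq0$, since all arrows before the last ones carry identity matrices.

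By \eqref{eq:eta}, the operator $K\eta+\eta K$ is a nonzero scalar $\mu$. It follows that $\eta$ commutes with $K^2$. Moreover $\eta v=0$ because $v\in V_0$, so $\eta Kv=\mu v$. Since $n-1$ is even,
$$
0=\eta K^nv=K^{n-1}\eta Kv=\mu K^{n-1}v\neq0 .
$$
This contradiction proves the lemma.
\end{proof}

\subsection{Dot counting}\label{ss:counting}
Assume now that $e:=e(T)$ is $b$ or $d$, so that $w_e$ is one of the two loops of $\B$. For a path $x$, let $\nu(x)$ be the number of occurrences of this loop in $x$, and put
$$
\partial x:=\nu(x)\,x .
$$
The relations of $\B$ are monomial, so $\partial$ is a derivation of $\B$ and of $\B\otimes\F$. We apply it to matrices entry by entry.

If $(N,d_N)$ is a complex over $\B\otimes\F$, then differentiating $d_N^2=0$ shows that $\partial d_N$ is a chain map of homological degree $1$ and quantum degree $0$.

\begin{lemma}\label{lem:natural}
The property that $\partial d_N$ is null-homotopic depends only on the homotopy type of $N$. It is preserved by finite direct sums.
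\end{lemma}

\begin{proof}
Let $F\colon N\to N'$ be a chain map. Differentiating $d_{N'}F=Fd_N$ gives
$$
(\partial d_{N'})F+F(\partial d_N)=d_{N'}(\partial F)+(\partial F)d_N .
$$
So $(\partial d_{N'})F\simeq F(\partial d_N)$, which proves the first claim when $F$ is a homotopy equivalence. The second claim is clear.
\end{proof}

\begin{lemma}\label{lem:homotopy}
Let $\delta$ be the differential of $M(T)\otimes\F$. There are endomorphisms $\varphi$ and $\kappa$ of the underlying graded object, with $\varphi$ of bidegree $(0,0)$, such that
$$
\partial\delta=\delta\varphi+\varphi\delta+G\kappa .
$$
\end{lemma}

\begin{proof}
Let $\gamma$ be a component of $\Khr(T)$, and let $d_\gamma$ be its differential. The sum of $\nu$ over the labels in its cycle is $\ell_e(\gamma)$ modulo $2$, which vanishes by Lemma~\ref{lem:parity}. We can therefore assign an element $\epsilon(v)\in\F$ to each vertex $v$ in such a way that
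$$
\epsilon(v)+\epsilon(v')=\nu(x)
$$
for every arrow $v\to v'$ with label $x$. Let $\epsilon$ act by the scalar $\epsilon(v)$ on all copies of the object at $v$. It commutes with the matrix of the local system, so $\partial d_\gamma=d_\gamma\epsilon+\epsilon d_\gamma$.

By Theorem~\ref{thm:KWZ}(1) and Lemma~\ref{lem:natural}, the differential
$$
d_C=\begin{pmatrix}\delta&0\\G&\delta\end{pmatrix}
$$
of $C(T)$ satisfies $\partial d_C=d_C\Phi+\Phi d_C$ for some $\Phi$. Taking the homogeneous part, we may assume that $\Phi$ has bidegree $(0,0)$. Write the first row of $\Phi$ as $(\varphi,\kappa)$. The upper left entry of the equation is the desired identity.
\end{proof}

\section{Proofs of Propositions~\ref{prop:main} and~\ref{prop:integral}}\label{s:proof}

In this section $\delta$ denotes the differential of the integral complex $M:=M(T)$.

\begin{proof}[Proof of Proposition~\ref{prop:main}]
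Suppose first that $e(T)\in\{b,d\}$. Then $\sigma:=\sigma_{R_T}$ negates the loop $w_{e(T)}$ and fixes the other generators of $\B$. In the notation of Subsection~\ref{ss:counting}, it multiplies a path $x$ by $(-1)^{\nu(x)}$. Since $(-1)^\nu\equiv1+2\nu\pmod4$, we have
$$
\sigma(\delta)\equiv\delta+2\,\partial\delta\pmod 4 .
$$
Lift the map $\varphi$ of Lemma~\ref{lem:homotopy} to a matrix over $\B$ of bidegree $(0,0)$, and put $F:=1+2\varphi$. Then $F^2\equiv1\pmod4$, and
$$
\sigma(\delta)F-F\delta\equiv2\,(\partial\delta+\delta\varphi-\varphi\delta)\pmod4 .
$$
By Lemma~\ref{lem:homotopy}, the expression in parentheses has entries in the ideal $(2,G)$. Hence $F$ is a graded isomorphism of complexes $M\to\sigma M$ over $\B/(4,2G)$.

By \eqref{eq:JG}, the functor $J$ sends both $4$ and $2G$ to zero over $\Lambda_4$. Over that ring, \eqref{eq:JM} and Lemma~\ref{lem:signs} now give
$$
Kh(T)\simeq J(M)\cong J(\sigma M)\simeq Kh(R_T(T)).
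$$

Suppose next that $e(T)=c$, so that $R_T=R_z$. Write $+$ for horizontal juxtaposition of tangles, and let $\chi$ be a single crossing. Then $e(T+\chi)=b$. A flype gives
$$
R_y(T+\chi)=\chi+R_y(T)\ \text{ isotopic to }\ R_xR_y(T)+\chi=R_z(T)+\chi .
$$
By the first case, $Kh(T+\chi)\simeq Kh(R_z(T)+\chi)$ over $\Lambda_4$. Attaching the opposite crossing on the right and applying a Reidemeister~II move completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:integral}]
Let $\sigma:=\sigma_R$. Write $G=S^2-D_0-D_1$ as $G_++G_-$, where $G_-$ is the sum of the terms negated by $\sigma$ and $G_+$ is the sum of the others. Both are central, and $G_+G_-=0$. Let $x\in\B$ be homogeneous. Checking on paths, one finds:
\begin{enumerate}
\item $G_+\sigma(x)=G_+x$;
\item $G_-\sigma(x)=(-1)^kG_-x$ if $x$ has quantum degree $-2k$;
\item $G_-\sigma(x)=G_-x=0$ if $x$ has odd quantum degree.
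\end{enumerate}

Let $\pi$ be the diagonal endomorphism of $M$ that multiplies a generator with quantum shift $n$ by $(-1)^{\lfloor n/2\rfloor}$, and put
$$
f_0:=G_+\cdot\id+G_-\cdot\pi .
$$
An entry of $\delta$ of quantum degree $-2k$ joins generators whose shifts differ by $2k$. So (2) and (3) give $G_-\sigma(\delta)\pi=G_-\pi\delta$. Together with (1), this shows that $\sigma(\delta)f_0=f_0\delta$. The same argument applied to $\sigma(\delta)$ shows that $\delta f_0=f_0\sigma(\delta)$.

The matrix $f_0$ therefore defines chain maps $M\to\sigma M$ and $\sigma M\to M$, of homological degree $0$ and quantum degree $-2$. Both compositions are equal to
$$
f_0^2=(G_+^2+G_-^2)\cdot\id=G^2\cdot\id .
$$
Apply $J$, use $J(G^2)=\Delta$, and transport the resulting maps along the homotopy equivalences of \eqref{eq:JM} and Lemma~\ref{lem:signs}.
\end{proof}

\section{Consequences}\label{s:cor}

\begin{proof}[Proof of Corollary~\ref{cor:torsion}]
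In bidegree $(i,j)$, let $\beta_{i,j}$ be the rank of integral Khovanov homology. In its primary decomposition, let $m_{i,j}$ be the number of summands $\Z/2$, and let $n_{i,j}$ be the number of summands $\Z/2^r$ with $r\geq2$. By the universal coefficient theorem, the homology with coefficients in $\Z/4$ in this bidegree is
$$
(\Z/2)^{m_{i,j}+m_{i+1,j}}\oplus(\Z/4)^{\beta_{i,j}+n_{i,j}+n_{i+1,j}} .
$$
By Theorem~\ref{thm:main}, both exponents are the same for $L$ and $L'$. The first exponents determine the finitely many nonzero $m_{i,j}$. If all $n_{i,j}$ vanish for both links, the second exponents are the ranks.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:LS}]
Let $\mathcal F_q$ be the quantum filtration on Bar-Natan's complex over $\F$, with $h=1$ and $t=0$. Write $H^{i,q}$ for Khovanov homology over $\F$. The invariants $r_+^{\Sq^1}$ and $s_+^{\Sq^1}$ are defined in \cite{LS} from the isomorphism types of the diagrams
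$$
H^{-1,q}\xrightarrow{\ \Sq^1\ }H^{0,q}\longleftarrow H^0(\mathcal F_q)\longrightarrow H^0(\mathcal F_{-\infty}).
$$
The two maps on the right are determined by the graded complex over $\F[h]=\Lambda_4/(2,t)$. The map $\Sq^1$ is the Bockstein map of the complex over $\Z/4=\Lambda_4/(h,t)$. A homotopy equivalence over $\Lambda_4$ induces equivalences over these two rings, and they agree over their common quotient $\F$. It therefore induces an isomorphism of the entire diagram.

Every mutation of a knot is component-preserving, so Theorem~\ref{thm:main} applies. The invariants $r_-^{\Sq^1}$ and $s_-^{\Sq^1}$ are defined from the mirror image, and mirror images of mutants are mutants.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:order}]
For $h=0$ we have $\Delta=4t$. Let $z$ be a torsion class for $L$, and let $f,g$ be as in Theorem~\ref{thm:integral}. Then $t^{u_k(L')}f_*z=0$, and applying $g_*$ gives $4t^{u_k(L')+1}z=0$. Thus $u_k(L)\leq u_k(L')+1$. The other inequality follows by symmetry.
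\end{proof}

\begin{remark}\label{rem:example}
Let $K$ be a trefoil and $U$ an unknot. The split links $(K\#K)\sqcup U$ and $K\sqcup K$ are related by a mutation that does not preserve components \cite{We03}. Set $h=t=0$. Up to shifts, the complex of $K$ is homotopy equivalent over $A$ to $A\oplus N$, where $N$ is the cone of $2X\colon A\to A$. Over $\Z$, it is a sum of four copies of $\Z$ and one copy of $\Z\xrightarrow{2}\Z$.

Since $N\otimes_AN$ is a sum of two shifted copies of $N$, the homology of $(K\#K)\sqcup U$ has $2\cdot4=8$ summands $\Z/2$. By the K\"unneth formula, the homology of $K\sqcup K$ has $4+4+2=10$. So the two links have different Khovanov homology over $\Z/4$. This shows that Theorem~\ref{thm:main} needs its hypothesis, and that the maps of Theorem~\ref{thm:integral} cannot be replaced by homotopy equivalences in general.
\end{remark}

\begin{thebibliography}{KWZ26}

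\bibitem[BN05a]{BN} D.~Bar-Natan, \emph{Khovanov's homology for tangles and cobordisms}, Geom. Topol. \textbf{9} (2005), 1443--1499.

\bibitem[BN05b]{BNmut} D.~Bar-Natan, \emph{Mutation invariance of Khovanov homology}, online note, 2005.

\bibitem[Bl10]{Bl} J.~Bloom, \emph{Odd Khovanov homology is mutation invariant}, Math. Res. Lett. \textbf{17} (2010), 1--10.

\bibitem[Kh00]{Kh} M.~Khovanov, \emph{A categorification of the Jones polynomial}, Duke Math. J. \textbf{101} (2000), 359--426.

\bibitem[Kh06]{KhF} M.~Khovanov, \emph{Link homology and Frobenius extensions}, Fund. Math. \textbf{190} (2006), 179--190.

\bibitem[KWZ19]{KWZ1} A.~Kotelskiy, L.~Watson and C.~Zibrowius, \emph{Immersed curves in Khovanov homology}, arXiv:1910.14584.

\bibitem[KWZ22]{KWZ2} A.~Kotelskiy, L.~Watson and C.~Zibrowius, \emph{Khovanov multicurves are linear}, arXiv:2202.01460.

\bibitem[KWZ26]{KWZ3} A.~Kotelskiy, L.~Watson and C.~Zibrowius, \emph{On mutation invariance in Khovanov homology}, arXiv:2602.23442.

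\bibitem[LC17]{LC} P.~Lambert-Cole, \emph{On Conway mutation and link homology}, arXiv:1701.00880.

\bibitem[Le05]{Lee} E.~S.~Lee, \emph{An endomorphism of the Khovanov invariant}, Adv. Math. \textbf{197} (2005), 554--586.

\bibitem[LS14]{LS} R.~Lipshitz and S.~Sarkar, \emph{A refinement of Rasmussen's $s$-invariant}, Duke Math. J. \textbf{163} (2014), 923--952.

\bibitem[Sa18]{Sa} A.~Saltz, \emph{Mutation-invariance of Khovanov--Floer theories}, arXiv:1806.05595.

\bibitem[We03]{We03} S.~M.~Wehrli, \emph{Khovanov homology and Conway mutation}, arXiv:math/0301312.

\bibitem[We10]{We10} S.~M.~Wehrli, \emph{Mutation invariance of Khovanov homology over $\mathbb F_2$}, Quantum Topol. \textbf{1} (2010), 111--128.

\end{thebibliography}

\end{document}
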